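\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal{C}}

\title{A short analysis of local algorithms for interactive clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Awasthi, Balcan and
Voevodski on repairing a clustering by local split and merge edits. One
potential function counts all the merges, and gives a sharper bound that can
be attained exactly. We also show that if each merge request is answered by a
plain union, then the analysis takes a few lines, the number of requests is at
most the initial error, and the restriction on merge requests can be dropped.
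\end{abstract}

\section{Introduction}

In interactive clustering a user steers an algorithm towards a target
clustering by pointing at mistakes. The user may ask for a cluster to be split,
or for two clusters to be merged, but does not say how. \citet{ABV} studied
\emph{local} algorithms for this task. These begin with a given clustering and
reassign only the points of the clusters named in the current request.

Their main theorem concerns a \emph{stable} target with $k$ clusters on $n$
points. It is set in the $\eta$-merge model, where two clusters may be named in
a merge request only if some target cluster holds an $\eta$-fraction of each.
Let $\delta_o$ and $\delta_u$ be the initial overclustering and underclustering
errors, and put $b=1/(1-\eta)$. The theorem says that for $\eta>1/2$ their two
procedures reach the target within $\delta_o$ split requests and
\[
  M=2(\delta_u+k)\log_b n
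\]
merge requests. Its proof imports a laminarity property of average linkage,
sorts the merges into two kinds, bounds the first kind, and charges the second
kind to the first.

\medskip
\noindent\textbf{Our Results}\\
In Section~\ref{sec:eta} we prove this theorem for the same procedures under
the same hypotheses, using no outside result. We look only at the \emph{cells},
the nonempty intersections of a current cluster with a target cluster. A split
leaves the cells unchanged. With suitable weights on the cells, every merge
takes a unit of weight from each of two cells and creates one cell of unit
weight. Hence there is no need to classify merges or to charge one to another.
The resulting bound on merge requests is
\[
  \delta_u+(\delta_u+k)\lfloor\log_b n\rfloor\;\le\;\max\{\delta_u,M\}.
\]
For fixed $\eta$ and large $n$ this is about half of $M$. The term $\delta_u$
in the maximum corrects a small slip in the original statement, which fails
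when $\eta$ is so close to $1$ that $M<\delta_u$. In every other case we obtain
the bound $M$ as stated (Corollary~\ref{cor:original}).

In Section~\ref{sec:unrestricted} we simplify the algorithm as well. If every
merge request is answered by taking the union of the two clusters, then
$\delta_o$ split requests and $\delta_u$ merge requests suffice. This holds for
every $\eta>0$, and even in the unrestricted-merge model with requests in
adversarial order. For that model \citet{ABV} assume uniformly random merge
requests, and need $O(\delta_u^2\log(k/\epsilon))$ of them to succeed with
probability $1-\epsilon$.

\medskip
\noindent\textbf{Related work}\\
Split and merge feedback was introduced by \citet{BB} and developed by
\citet{AZ}, who allowed merge requests on clusters that are not pure.
\citet{EK} placed it in a general framework for interactive learning. These
works do not require the edits to be local. Taking a union is the usual answer
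to a merge request when both clusters are known to be pure, as in \citet{BB}.
The point of Section~\ref{sec:unrestricted} is that it also works when they are
not.

The closest work is \citet{ABV}, and our comparisons are with its arXiv text.
The model, the procedures in Figures~\ref{fig:split} and~\ref{fig:merge}, and
Lemma~\ref{lem:edits} come from there, as does the observation that merges
shrink cells geometrically. Lemma~\ref{lem:node} is due to \citet{BBV}. We
prove it by their averaging argument, applied to one target cluster at a time.
What we add is the count by a single potential, the sharp form of the bound,
and the analysis of unions.

\section{Notation and Preliminaries}
\label{sec:notation}

A clustering is a partition of a set $X$ of $n$ points into nonempty clusters.
We write $\C^*$ for the target, which has $k$ clusters, and $\C$ for the
current clustering. A cluster is \emph{pure} if it lies inside a target
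cluster. The \emph{cells} of $\C$ are the nonempty sets $C\cap K$ with $C\in\C$
and $K\in\C^*$. Let $p(\C)$ be their number.

The overclustering error $\delta_o(\C)$ is the sum, over $C\in\C$, of the
number of target clusters meeting $C$, less one. The underclustering error
$\delta_u(\C)$ is the same sum with the roles of $\C$ and $\C^*$ exchanged.
Both are nonnegative, and
\begin{equation}\label{eq:errors}
  \delta_o(\C)=p(\C)-|\C|,\qquad \delta_u(\C)=p(\C)-k .
\end{equation}
Without an argument, $\delta_o$ and $\delta_u$ refer to the initial clustering.

We are given a symmetric similarity function $S\colon X\times X\to\mathbb{R}$.
For nonempty sets $A$ and $B$, let $S(A,B)$ be the mean of $S$ over
$A\times B$.

\begin{definition}[Stability]
The target is \emph{stable} if $S(A,K\setminus A)>S(A,A')$ whenever $K\ne K'$
are target clusters, $\emptyset\ne A\subsetneq K$ and
$\emptyset\ne A'\subseteq K'$.
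\end{definition}

\begin{definition}[Requests]
A split request may name any cluster that is not pure. A merge request names
two distinct clusters $C_1,C_2$. In the \emph{$\eta$-merge model} there must be
a target cluster $K$ with $|K\cap C_i|\ge\eta|C_i|$ for $i=1,2$. In the
\emph{unrestricted-merge model} some target cluster must meet both $C_1$ and
$C_2$.
\end{definition}

If $\C\ne\C^*$, then either some cluster is not pure, or two clusters lie
inside the same target cluster. So in both models a request is available until
the target is reached, and it is enough to bound the number of requests.

The \emph{average-linkage tree} $T$ is built once, in advance. Start from the
singletons of $X$, and repeatedly join two current sets $A,B$ that maximize
$S(A,B)$, breaking ties arbitrarily, until only $X$ is left. The nodes of $T$
are all the sets that occur. Two nodes that intersect are nested.

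\section{The $\eta$-merge model}
\label{sec:eta}

Figures~\ref{fig:split} and~\ref{fig:merge} give the procedures of \citet{ABV}.
Each cluster is either marked or unmarked (their labels are ``pure'' and
``impure''), and at the start all are unmarked.

\begin{figure}[ht]
\caption{Split procedure}\label{fig:split}
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Input}: a cluster $C$ and the tree $T$.
\begin{enumerate}
\item Let $N$ be the lowest node containing $C$, with children $N_1,N_2$.
\item Replace $C$ by the unmarked clusters $C\cap N_1$ and $C\cap N_2$.
\end{enumerate}
\end{minipage}}
\end{figure}

\begin{figure}[ht]
\caption{Merge procedure}\label{fig:merge}
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Input}: clusters $C_1,C_2$ and the tree $T$.
\begin{enumerate}
\item Put $\eta_i=1$ if $C_i$ is marked, and $\eta_i=\eta$ otherwise.
\item Let $N$ be a deepest node with $|N\cap C_i|\ge\eta_i|C_i|$ for $i=1,2$.
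\item Move the points of $N\cap(C_1\cup C_2)$ into a new marked cluster, and
discard any cluster that becomes empty.
\end{enumerate}
\end{minipage}}
\end{figure}

\begin{theorem}\label{thm:main}
Let the target be stable, let $1/2<\eta\le1$, and put $b=1/(1-\eta)$. For every
sequence of requests in the $\eta$-merge model, the procedures in
Figures~\ref{fig:split} and~\ref{fig:merge} reach the target after at most
$\delta_o$ split requests and at most
$\delta_u+(\delta_u+k)\lfloor\log_b n\rfloor$ merge requests.
(For $\eta=1$, read $b=\infty$ and $\log_b$ as $0$.)
\end{theorem}

Stability is used only through the following fact.

\begin{lemma}\label{lem:node}
Every cluster $K$ of a stable target is a node of $T$.
\end{lemma}

\begin{proof}
We may assume $K\ne X$. Consider the first step of average linkage that joins a
set $A\subseteq K$ to a set $B\not\subseteq K$. Until then each current set is
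inside $K$ or disjoint from it, so $B\cap K=\emptyset$. Suppose $A\ne K$. Then
$K\setminus A$ is a disjoint union of current sets $A'$, and each has
$S(A,A')\le S(A,B)$ by the choice of the pair $A,B$. Averaging gives
$S(A,K\setminus A)\le S(A,B)$. But averaging the stability inequality over the
parts of $B$ in the other target clusters gives $S(A,K\setminus A)>S(A,B)$.
Hence $A=K$.
\end{proof}

Next we read off from the tree what the two procedures do.

\begin{lemma}\label{lem:edits}
Let the target be stable.
\begin{itemize}
\item[\textbf{a.}] Splitting a cluster $C$ that is not pure increases the
number of clusters by one and leaves the cells unchanged.
\item[\textbf{b.}] Let $\eta>1/2$, and let $K$ be the target cluster that
justifies a merge request. Then the merge procedure chooses a node
$N\subseteq K$. In particular, marked clusters are always pure.
\end{itemize}
\end{lemma}

\begin{proof}
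\textbf{a.} Both parts are nonempty because $N$ is the lowest node containing
$C$. A target cluster that meets $C$ is a node that meets $N$. It does not
contain $N$, since $C$ is not pure, so it lies inside $N_1$ or $N_2$. Thus no
cell is cut.

\textbf{b.} By induction on the requests, a marked $C_i$ is pure, and so lies
inside $K$. Hence the node $K$ satisfies the inequalities in Step~2. Both $N$
and $K$ contain more than half of $C_1$, so they intersect and are nested.
Since $N$ is deepest, $N\subseteq K$.
\end{proof}

It remains to count.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:edits}a and~\eqref{eq:errors}, a split lowers $\delta_o(\C)$
by one. A merge removes points from two clusters and adds a pure cluster, so it
cannot raise $\delta_o(\C)$. There are therefore at most $\delta_o$ splits.

Give a cell $P$ weight $1$ if its cluster is marked, and weight
$1+\lfloor\log_b|P|\rfloor$ otherwise. Let $\Phi$ be the total weight. There
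are $\delta_u+k$ cells at the start, and never fewer than $k$. So $\Phi$ starts
at no more than $(\delta_u+k)(1+\lfloor\log_b n\rfloor)$ and never drops below
$k$. It suffices to show that splits preserve $\Phi$ and that each merge lowers
it by at least one.

A split preserves the cells. It also preserves their weights, because marked
clusters are pure and so are never split. In a merge we have $N\subseteq K$, so
the only cells that lose points are $P_i=C_i\cap K$ for $i=1,2$, and $P_i$
loses $|N\cap C_i|\ge\eta_i|P_i|$ of them. Thus $P_i$ either disappears, or
stays in an unmarked cluster and shrinks by a factor of at least $b$. Either
way it gives up at least one unit of weight. The new cluster is a single cell
of weight $1$. So $\Phi$ falls by at least $1+1-1=1$.
\end{proof}

\subsection{Comparison with the original bound}

The bound $M=2(\delta_u+k)\log_b n$ cannot hold for every $\eta>1/2$. Take two
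points that form one target cluster, start from singletons, and let
$\eta=0.99$. One merge is needed, but $M=4\log_{100}2<1$. The original count
omits the final merge that empties a cell. Theorem~\ref{thm:main} gives the
bound $M$ in every case in which it is true.

\begin{corollary}\label{cor:original}
In the setting of Theorem~\ref{thm:main}, if $M\ge\delta_u$ then there are at
most $M$ merge requests. This case includes all $n\ge\sqrt b$. If $M<\delta_u$,
then every run that reaches the target has exactly $\delta_u$ merge requests.
\end{corollary}

\begin{proof}
If $n\ge\sqrt b$, then $M\ge\delta_u+k$. If $n\ge b$, then both terms of the
bound in Theorem~\ref{thm:main} are at most $M/2$. If $n<b$, that bound equals
$\delta_u$. This proves the first two statements.

If $M<\delta_u$, then $n<b$, so $(1-\eta)|C|<1$ for every cluster $C$, and an
$\eta$-fraction of a cluster is all of it. Each merge then unites two pure
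clusters and lowers $p(\C)$ by exactly one. Splits preserve $p(\C)$, which must
go from $\delta_u+k$ to $k$.
\end{proof}

The bound in Theorem~\ref{thm:main} can be attained. Let $b\ge3$ and $L\ge0$ be
integers, and take $X=\{1,\dots,2b^L\}$ and $S(x,y)=-\max(x,y)$. Let $k=1$, so
that stability holds vacuously. The internal nodes of $T$ are the initial
segments of $X$ with at least two points. Start with the odd and the even
numbers as the two clusters, so $\delta_u=1$, and keep requesting a merge of
the two unmarked clusters. Their common size runs through
$b^L,b^{L-1},\dots,1,0$. This takes $L+1$ requests and creates $L+1$ marked
clusters, which need $L$ further requests. The total is
$2L+1=\delta_u+(\delta_u+k)\lfloor\log_b n\rfloor$.

\section{The unrestricted-merge model}
\label{sec:unrestricted}

The logarithm arises because the merge procedure cuts cells in order to keep
its new cluster pure. That precaution is not needed for convergence, since
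later splits separate the target clusters without cutting any cell. We keep the
split procedure, drop the marks, and merge as in Figure~\ref{fig:union}. This
algorithm is also local.

\begin{figure}[ht]
\caption{Merge procedure for the unrestricted-merge model}\label{fig:union}
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Input}: clusters $C_1,C_2$.\\[2pt]
Replace $C_1$ and $C_2$ by $C_1\cup C_2$.
\end{minipage}}
\end{figure}

\begin{theorem}\label{thm:union}
Let the target be stable. For every sequence of requests in the
unrestricted-merge model, and hence in the $\eta$-merge model for any $\eta>0$,
the procedures in Figures~\ref{fig:split} and~\ref{fig:union} reach the target
after at most $\delta_o$ split requests and at most $\delta_u$ merge requests.
Neither error ever increases.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:edits}a, a split raises $|\C|$ by one and preserves $p(\C)$.
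A union lowers $|\C|$ by one, and lowers $p(\C)$ by the number of target
clusters that meet both $C_1$ and $C_2$, which is at least one.
By~\eqref{eq:errors}, a split lowers $\delta_o(\C)$ by one and preserves
$\delta_u(\C)$, while a union lowers $\delta_u(\C)$ by at least one and does
not raise $\delta_o(\C)$. Both errors are nonnegative.
\end{proof}

\section{Discussion}

Both theorems come from following the cells, and both hold for any binary tree
that has the target clusters among its nodes. \citet{ABV} asked whether the
condition on $\eta$ and the assumption of random merge requests could be
relaxed. Theorem~\ref{thm:union} removes both.

A union may, however, increase the number of wrongly clustered pairs of points,
so Theorem~\ref{thm:union} does not replace their procedure that decreases the
correlation-clustering error at every step. We have also run no experiments.
It would be useful to know how the two merge procedures compare when the tree
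agrees only approximately with the target.

\end{document}
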